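\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\artanh}{artanh}

\title{Bounded noise for differential privacy:\\ the whole range and the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an $(\epsilon,\delta)$ differentially private mechanism for $k$ adaptive queries whose maximal error is bounded with probability $1$ and has the optimal order for every $\delta$. This extends the theorem of Dagan and Kur to the whole range and answers a question of Ghazi, Kumar and Manurangsi. We also determine leading constants, with lower bounds that hold for all mechanisms. Let the sensitivity be $1$ and let $L=\log(e\epsilon/\delta)$. As $k,L\to\infty$, the best absolute error bound is asymptotic to $\pi\sqrt{2kL}/\epsilon$ if $L=o(k)$, and to $L/\epsilon$ if $L=\omega(k)$. The best expected maximal error is asymptotic to $(k/\epsilon)\Psi(L/k)$ in all regimes, for an explicit function $\Psi$. It coincides asymptotically with that of pure privacy once $L/k\ge\log 2-1/2$, and this threshold is sharp.
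\end{abstract}

\section{Introduction}

A basic task in differential privacy \cite{DMNS06,DKMMN06} is to answer many numerical queries about a dataset $\vx\in\calX^n$. An analyst asks $q_1,\dots,q_k$ one at a time and may choose each query after seeing the earlier answers. Each query is $\Delta$-sensitive, meaning that no single entry of $\vx$ can move it by more than $\Delta$. The answers $a_1,\dots,a_k$ have to be $(\epsilon,\delta)$ differentially private, and we measure their quality by the \emph{error} $\max_i|a_i-q_i(\vx)|$.

Write $R=\Delta\sqrt{k\log(1/\delta)}/\epsilon$. Gaussian noise has error of order $R\sqrt{\log k}$. Steinke and Ullman \cite{SU16} lowered this to $R\sqrt{\log\log k}$ and proved a lower bound of order $R$ for a wide range of $\delta$. Ganesh and Zhao \cite{GZ21} reached $R\sqrt{\log\log\log k}$. Two incomparable results then attained $O(R)$. Dagan and Kur \cite{DK22} add i.i.d.\ bounded noise. Their mechanism handles adaptive queries and its bound holds with probability $1$, but it requires $\delta\ge\exp(-k/(\log^2k\,\log^4\log k))$. They also show that unimodal i.i.d.\ noise cannot attain $O(R)$ once $\log(1/\delta)=\omega(k/\log^2k)$. Ghazi, Kumar and Manurangsi \cite{GKM21} allow every $\delta$, but they need all the queries in advance, and their bound holds only in expectation and with high probability. They ask for a mechanism that is always accurate and has no restriction on $\delta$. We consider this question for adaptive queries.

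\begin{question}\label{q:range}
For which $\delta$ can $k$ adaptive queries be answered with error $O(R)$ with probability $1$? What is the optimal error for the other values of $\delta$?
\end{question}

The upper and lower bounds above come from unrelated arguments, and their constants do not match. This leaves a finer question.

\begin{question}\label{q:const}
What is the leading constant of the optimal error, and which noise attains it?
\end{question}

\subsection{Main Results}

Unless stated otherwise, $0<\delta\le\epsilon\le1$. Logarithms are natural. For $b\in[-1,1]$ and $c>0$, let
\[
D(b)=\frac{1+b}{2}\log(1+b)+\frac{1-b}{2}\log(1-b),
\qquad
\Psi(c)=\inf_{\kappa>0}\int_0^1\frac{\kappa+c}{\kappa+D(b)}\,db .
\]
Given a failure probability $\beta\in[0,1/2]$, our bounds are stated in terms of
\[
L=\log(e\epsilon/\delta),\qquad A=k\,\Psi(L/k),\qquad B=\min\{L,\log(1/\beta)\}.
\]
Lemma~\ref{lem:Psi} shows that $\min\{k,\sqrt{kL}\}\le A\le\min\{k,\pi\sqrt{2kL}\}$. Our first theorem has no restriction on how small $\delta$ is and no hidden constants. (Proof in Section~\ref{sec:apply}.)

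\begin{theorem}\label{thm:upper}
For all $k\in\mathbb N$, $0<\delta\le\epsilon\le1$ and $\Delta>0$, there is an $(\epsilon,\delta)$ differentially private mechanism for $k$ adaptive $\Delta$-sensitive queries such that
\[
\max_i|a_i-q_i(\vx)|\le\frac{\Delta}{\epsilon}\bigl(\sqrt A+\sqrt L\bigr)^2\qquad\text{with probability }1.
\]
With other settings of its parameters, the mechanism has error at most $\Delta(\sqrt A+\sqrt B)^2/\epsilon$ with probability at least $1-\beta$, or expected error at most $\Delta(\sqrt A+1)^2/\epsilon$.
\end{theorem}

The first bound is $O(R)$ for every $\delta\in[e^{-k},1/2]$; if $\delta>\epsilon$, apply it with $\epsilon$ in place of $\delta$. The mechanism draws one secret number $T$ at the start. It then adds i.i.d.\ noise from a bounded distribution that depends on $T$.

For the converse, let $\Delta=1$. Let $\alpha^*_\beta$ be the infimum of all $\alpha$ such that, for every $\calX$ and $n$, some $(\epsilon,\delta)$ differentially private mechanism has error at most $\alpha$ with probability at least $1-\beta$, on every dataset and against every analyst. Define $\bar\alpha$ in the same way for the expected error. (Proof in Section~\ref{sec:lb}.)

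\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item For every $\gamma>0$ there is $C$ such that, if $\min\{k,L\}\ge C$ and $\beta\in[0,1/2]$, then
\[
\alpha^*_\beta\ge(1-\gamma)\frac{A+B}{\epsilon}\qquad\text{and}\qquad\bar\alpha\ge(1-\gamma)\frac{A}{\epsilon}.
\]
\item For all $k\ge1$, $\epsilon\le1$ and $\delta\le\min\{\epsilon,1/2\}$, we have $\alpha_0^*=\Theta\bigl((\sqrt{kL}+L)/\epsilon\bigr)$, with absolute constants.
\end{enumerate}
The lower bounds hold already for non-adaptive counting queries.
\end{theorem}

Part 2 settles Question~\ref{q:range}.\footnote{For $\epsilon<\delta\le1/2$ it gives $\alpha_0^*=\Theta(\sqrt k/\delta)$, because $(\delta/3,\delta/3)$ privacy implies $(\epsilon,\delta)$ privacy, which implies $(\delta,\delta)$ privacy.} Toward Question~\ref{q:const}, the two theorems and Lemma~\ref{lem:Psi} give the following as $\min\{k,L\}\to\infty$, uniformly in $\epsilon$.
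\begin{itemize}
\item The optimal absolute bound is $\alpha^*_0\sim\pi\sqrt{2kL}/\epsilon$ if $L=o(k)$, and $\alpha_0^*\sim L/\epsilon$ if $L=\omega(k)$.
\item For every relation between $k$ and $L$, the optimal expected error is
\[
\bar\alpha\sim\frac{k}{\epsilon}\,\Psi\Bigl(\frac Lk\Bigr).
\]
The same formula holds for $\alpha^*_\beta$ whenever $\log(1/\beta)=o(A)$.
\item There is a phase transition. We have $\Psi(c)=1$ if and only if $c\ge\log2-1/2$, and $k/\epsilon$ is the expected error of the pure private mechanism of \cite{HT10,SU16}. So, up to subexponential factors, a positive $\delta$ improves the leading term exactly when $\delta/\epsilon$ exceeds $(\sqrt e/2)^k$.
\end{itemize}

The constant $\pi$ persists when the privacy parameters are fixed. Let $\sigma(\epsilon,\delta)$ be the least standard deviation of Gaussian noise that makes a single $1$-sensitive query $(\epsilon,\delta)$ private \cite{BW18}. For $k$ queries the Gaussian mechanism needs standard deviation $\sigma(\epsilon,\delta)\sqrt k$, and the optimal absolute bound is $\pi$ times this. (Proof in Section~\ref{sec:fixed}.)

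\begin{theorem}\label{thm:fixed}
For any fixed $\epsilon>0$ and $\delta\in(0,1)$, we have $\alpha_0^*/\sqrt k\to\pi\,\sigma(\epsilon,\delta)$ as $k\to\infty$.
\end{theorem}

Our method also improves the theorem of \cite{DK22} within the class of i.i.d.\ mechanisms. (Proof in Section~\ref{sec:apply}.)

\begin{theorem}\label{thm:iid}
If $L\le k$, there is an $(\epsilon,\delta)$ differentially private mechanism for $k$ adaptive $\Delta$-sensitive queries that adds i.i.d.\ symmetric log-concave noise of magnitude at most
\[
\frac{\Delta}{\epsilon}\Bigl(\pi\sqrt{2kL}+9L\log\log\frac{64k}{\delta}\Bigr).
\]
\end{theorem}

For $k\ge4$ this is $O(R)$ down to $\delta=e^{-k/\log^2k}$. It removes the factor $\log^4\log k$ and meets the barrier of \cite{DK22} for unimodal i.i.d.\ noise.

\paragraph{Limitations.} When $L=\Theta(k)$, we determine the constant of the expected error, but that of the absolute bound $\alpha_0^*$ only up to a factor of $2$. Also, our lower bounds use datasets of size exponential in $k$. This is enough to identify the best guarantee in terms of $k,\epsilon,\delta,\Delta$, but it does not rule out better constants for small $n$. The lower bound of \cite{SU16} applies to much smaller datasets.

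\paragraph{Related ideas.} A shared random radius is how \cite{HT10,SU16} sample their pure private noise. Shifting a secret threshold by one is the key step in the analysis of the sparse vector technique \cite{DR14}, and truncated exponential noise is studied in \cite{GDGK20}. We use the standard composition of R\'enyi divergences and their conversion to $(\epsilon,\delta)$ privacy \cite{Mir17,CKS20}.

The constant $\pi$ reflects the classical fact that a squared cosine minimizes Fisher information on an interval. Minimizing Fisher information was proposed as a design rule for private noise in \cite{FS19,AAC23}, and cosine-shaped noise is used in \cite{COPW26} to avoid a union bound in shadow tomography. The upper bound in Theorem~\ref{thm:fixed} is what these works and the central limit theorem of \cite{DRS22} would suggest; the main point of that theorem is the converse. For the mean squared error, \cite{WBP26} proves that Gaussian noise is asymptotically optimal among additive mechanisms, for fixed and sufficiently small $\delta$.

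\subsection{Application to adaptive data analysis}

Suppose that the entries of $\vx$ are drawn i.i.d.\ from a distribution $P$, and that the analyst wants the means $q_i(P)=\E_{x\sim P}[q_i(x)]$ of adaptively chosen functions $q_i\colon\calX\to[0,1]$. Private answers remain close to these means \cite{BNS21,JLN20}. In this way \cite{DK22} obtains error $\alpha$ with probability $1-\beta$ from $O(\sqrt{k\log(1/\alpha\beta)}/\alpha^2)$ samples, provided that $\alpha\beta$ is not too small. We remove both the proviso and the dependence on $\log(1/\alpha)$. (Proof in Section~\ref{sec:ada}.)

\begin{corollary}\label{cor:ada}
For all $k\in\mathbb N$ and $\alpha,\beta\in(0,1/2)$, a sample of size
\[
n=O\left(\frac{\sqrt{k\log(1/\beta)}+\log(1/\beta)}{\alpha^2}\right)
\]
suffices to answer $k$ adaptive statistical queries so that $\Pr[\max_i|a_i-q_i(P)|\le\alpha]\ge1-\beta$.
\end{corollary}

\section{The abstract theorem}\label{sec:abstract}

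Our mechanisms use a family of densities in which each member can hide a shift of the member one level below it.

\begin{definition}\label{def:ladder}
Let $\lambda\ge1$ and $\kappa\ge0$. A measurable family $(\mu_t)_{t\ge0}$ of probability densities on $\R$ is a \emph{$(\lambda,\kappa)$-ladder} if the following holds for all $t\ge0$ and $v\in[-1,1]$: $\mu_t(y-v)=0$ whenever $\mu_{t+1}(y)=0$, and
\begin{equation}\label{eq:ladder}
\E_{y\sim\mu_{t+1}}\left[\left(\frac{\mu_t(y-v)}{\mu_{t+1}(y)}\right)^{\lambda}\right]\le e^{\kappa}.
\end{equation}
Given $\epsilon_2>0$ and $\tau\ge1$, the \emph{ladder mechanism} draws a secret $T\in[0,\tau]$ with density proportional to $e^{-\epsilon_2t}$. It answers $a_i=q_i(\vx)+\Delta\eta_i$, where the $\eta_i$ are i.i.d.\ from $\mu_T$ given $T$.
\end{definition}

Condition (\ref{eq:ladder}) is one-sided, so it allows bounded supports that grow with $t$. It is nevertheless enough for privacy. (Proof in Section~\ref{sec:upper}.)

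\begin{theorem}\label{thm:abstract}
For any $(\lambda,\kappa)$-ladder and any $\epsilon_1>0$, the ladder mechanism is $(\epsilon_1+\epsilon_2,\delta_1+\delta_2)$ differentially private for $k$ adaptive $\Delta$-sensitive queries, where
\[
\delta_1=\frac1\lambda e^{k\kappa-(\lambda-1)\epsilon_1},\qquad
\delta_2=\frac{e^{\epsilon_2}-1}{e^{\epsilon_2\tau}-1}.
\]
If $\mu_t$ does not depend on $t$, the mechanism is $(\epsilon_1,\delta_1)$ differentially private.
\end{theorem}

We apply it to three ladders. (Proof in Section~\ref{sec:apply}.)

\begin{lemma}\label{lem:ladders}
For any $\lambda\ge1$ and $\kappa>0$, each of the following is a $(\lambda,\kappa)$-ladder.
\begin{enumerate}
\item[(a)] Let $w(b)=\kappa+D(b)$. For $b\in(-1,1)$, define
\[
y_t(b)=\lambda\int_0^b\frac{ds}{w(s)}+tb,\qquad
\mu_t(y_t(b))\propto\frac{e^{-tw(b)/\lambda}}{w(b)}.
\]
Set $\mu_t(y)=0$ for $|y|\ge r+t$, where $r=\lambda\int_0^1ds/w(s)$.
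\item[(b)] Let $\mu_t$ be uniform on $(-r-t,r+t)$, where $r=\lambda/\kappa$.
\item[(c)] Let $W(s)=\kappa+\int_0^su\cosh u\,du$. For $s\in\R$, define
\[
y(s)=\lambda\int_0^s\frac{\cosh u}{W(u)}\,du,\qquad \nu(y(s))\propto\frac1{W(s)},
\]
and let $\mu_t=\nu$ for all $t$.
\end{enumerate}
\end{lemma}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Queries and privacy.}
Datasets $\vx,\vx'\in\calX^n$ are \emph{neighbors} if they differ in one entry. A query $q\colon\calX^n\to\R$ is \emph{$\Delta$-sensitive} if $|q(\vx)-q(\vx')|\le\Delta$ for all neighbors. An \emph{analyst} chooses $q_i$ as a measurable function of $a_1,\dots,a_{i-1}$; randomized analysts are mixtures of these. A mechanism is \emph{$(\epsilon,\delta)$ differentially private} if, for every analyst, all neighbors and every Borel set $U\subseteq\R^k$, the vector of answers $a$ satisfies
\[
\Pr[a\in U\mid\vx]\le e^\epsilon\Pr[a\in U\mid\vx']+\delta .
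\]
By scaling, we take $\Delta=1$ in the proofs.

\paragraph{The functions $D$ and $\Psi$.}
We have $D'(b)=\artanh b$ and $D(b)=\sum_{j\ge1}b^{2j}/(2j(2j-1))$. Thus $D$ is even and convex, $D(b)/b^2$ increases with $|b|$, and
\[
b^2/2\le D(b)\le(1+b^2)\,b^2/2\le b^2 .
\]
Integration gives $c_*:=\int_0^1D(b)\,db=\log2-1/2$.

\begin{lemma}\label{lem:Psi}
Let $c>0$.
\begin{enumerate}
\item[(i)] $\min\{1,\sqrt c\}\le\Psi(c)\le\min\{1,\pi\sqrt{2c}\}$, and $\Psi(sc)\ge s\Psi(c)$ for $s\in(0,1]$.
\item[(ii)] If $c\ge c_*$ then $\Psi(c)=1$. If $c<c_*$ then $\Psi(c)<1$ and the infimum is attained.
\item[(iii)] $\Psi(c)\sim\pi\sqrt{2c}$ as $c\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The integrand is at least $1$ for $b\le\min\{1,\sqrt c\}$. Letting $\kappa\to\infty$ gives $\Psi\le1$. Taking $\kappa=c$ gives $\Psi\le\int_0^\infty 2c/(c+b^2/2)\,db=\pi\sqrt{2c}$. The last claim follows from $\kappa+sc\ge s(\kappa+c)$.

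(ii) By Jensen's inequality the integral is at least $(\kappa+c)/(\kappa+c_*)$, which settles $c\ge c_*$. The integral is continuous in $\kappa$, tends to infinity as $\kappa\to0$, and equals $1+(c-c_*+o(1))/\kappa$ as $\kappa\to\infty$. This settles $c<c_*$.

(iii) Fix $M\ge2$. Restrict the integral to $b\le M^2\sqrt{2c}$, where $D(b)\le(1+o(1))b^2/2$, and write $\kappa=cs^2$. This gives
\[
\Psi(c)\ge(1-o(1))\sqrt{2c}\;\inf_{s>0}\,(s+1/s)\arctan(M^2/s).
\]
For $s\le M$ the expression is at least $2\arctan M$. For $s>M$ it is at least $s\arctan(M^2/s)\ge M\arctan M\ge2\arctan M$. Now let $M\to\infty$ and use the upper bound in (i).
\end{proof}

Since $L\ge1$, part (i) shows that $A\ge\sqrt k$ and $A\ge\min\{k,L\}$.

\section{Proof Sketch}

This section is informal, and the proofs do not depend on it.

\subsubsection*{Paying for the boundary once}
Bounded i.i.d.\ noise has to fade out slowly near the end of its support, because any of the $k$ coordinates may land there and reveal the dataset. We avoid this by comparing $\vx$ at level $t$ with $\vx'$ at level $t+1$. The second support is wider by one, so it contains every shift of the first. The boundary is then paid for once, by hiding a unit shift of $T$. This costs $L/\epsilon_2$ in the error. Hiding the $k$ shifts in the interior costs $A/\epsilon_1$.

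\subsubsection*{Where $\Psi$ comes from}
Suppose that the noise is concentrated on a cube. At a point $y$ of the cube, choose a direction $v\in\{\pm1\}^k$ with independent coordinates of means $b(y_i)$, where $b$ is increasing. The relative entropy of this choice from a uniform direction is $\sum_iD(b(y_i))$. While it stays below $L$, the additive term $\delta$ is negligible, so the density drops by a factor of at most $e^\epsilon$ from $y$ to $y+v$. On the other hand, the move expands volume by about $\exp(\sum_ib'(y_i))$. If that sum exceeds $\epsilon$, the move creates probability mass, which is impossible.

Balancing the two sums with a Lagrange multiplier leads to the equation
\[
b'=\frac{\epsilon}{k}\cdot\frac{\kappa+D(b)}{\kappa+L/k},\qquad b(0)=0 .
\]
For every $\kappa$, the solution stays in $(-1,1)$ up to distance $A/\epsilon$, so the cube cannot be smaller than that. The same equation defines $y_0(b)$ in ladder (a), which is why the two bounds meet.

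\section{Abstract upper bound: Proof of Theorem~\ref{thm:abstract}}\label{sec:upper}

Fix an analyst and neighbors $\vx,\vx'$. Let $P_{\vx,t}$ be the law of the answers when the dataset is $\vx$ and the noise is i.i.d.\ from $\mu_t$. We first compare two consecutive levels.

\begin{lemma}\label{lem:levels}
For all $t\ge0$ and all $U$, we have $P_{\vx,t}(U)\le e^{\epsilon_1}P_{\vx',t+1}(U)+\delta_1$.
\end{lemma}
\begin{proof}
The two laws have densities
\[
p(a)=\prod_{i=1}^k\mu_t(a_i-q_i(\vx)),\qquad p'(a)=\prod_{i=1}^k\mu_{t+1}(a_i-q_i(\vx')),
\]
where $q_i$ is the same function of $a_1,\dots,a_{i-1}$ in both products. Given these earlier answers, $v_i=q_i(\vx)-q_i(\vx')$ is a fixed number in $[-1,1]$. Hence $p$ vanishes wherever $p'$ does. Integrating out $a_k,\dots,a_1$ in this order and using (\ref{eq:ladder}) each time, we get $\int(p/p')^\lambda p'\le e^{k\kappa}$.

Bernoulli's inequality gives $(z-1)_+\le z^\lambda/\lambda$ for $z\ge0$. With $z=e^{-\epsilon_1}p/p'$,
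\[
P_{\vx,t}(U)-e^{\epsilon_1}P_{\vx',t+1}(U)\le e^{\epsilon_1}\int(z-1)_+\,p'\le\frac{e^{\epsilon_1-\lambda\epsilon_1+k\kappa}}{\lambda}=\delta_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $\rho$ be the density of $T$. Then $\rho(t)=e^{\epsilon_2}\rho(t+1)$ on $[0,\tau-1]$, and $\Pr[T>\tau-1]=\delta_2$. By Lemma~\ref{lem:levels},
\begin{align*}
\Pr[a\in U\mid\vx]&\le\delta_2+\int_0^{\tau-1}\rho(t)P_{\vx,t}(U)\,dt\\
&\le\delta_1+\delta_2+e^{\epsilon_1+\epsilon_2}\int_0^{\tau-1}\rho(t+1)P_{\vx',t+1}(U)\,dt\\
&\le\delta_1+\delta_2+e^{\epsilon_1+\epsilon_2}\Pr[a\in U\mid\vx'].
\end{align*}
If $\mu_t$ does not depend on $t$, Lemma~\ref{lem:levels} is already the claim.
\end{proof}

\section{Applying the abstract bound: Proofs of Theorems~\ref{thm:upper} and~\ref{thm:iid}}\label{sec:apply}

\begin{proof}[Proof of Lemma~\ref{lem:ladders}]
(a) The map $y_t$ is an odd increasing bijection from $(-1,1)$ onto $(-r-t,r+t)$, so the condition on the supports holds. Write $\mu_t=e^{-f_t}/Z_t$, where
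\[
f_t(y_t(b))=\log w(b)+tw(b)/\lambda .
\]
Since $y_t'=\lambda/w+t$, a change of variables gives
\[
Z_t=\int_{-1}^1\frac{\lambda}{w^2}\Bigl(1+\frac{tw}{\lambda}\Bigr)e^{-tw/\lambda}\,db .
\]
The function $(1+z)e^{-z}$ decreases on $[0,\infty)$, so $Z_{t+1}\le Z_t$. Next, the chain rule gives
\[
f_t'(y_t(b))=\frac{D'(b)\,(1/w+t/\lambda)}{\lambda/w+t}=\frac{D'(b)}{\lambda}.
\]
This increases with $b$, so $f_t$ is convex.

Let $y=y_{t+1}(b)$. Then $y-b=y_t(b)$ and $f_{t+1}(y)=f_t(y-b)+w(b)/\lambda$. If $y-v$ lies in the support of $\mu_t$, we bound $f_t(y-v)$ from below by the tangent at $y-b$ and obtain
\begin{align*}
\lambda\bigl(f_{t+1}(y)-f_t(y-v)\bigr)&\le\kappa+D(b)+D'(b)(v-b)\\
&=\kappa+\frac{1+v}2\log(1+b)+\frac{1-v}2\log(1-b)\\
&\le\kappa+\log(1+vb).
\end{align*}
The last step is concavity of the logarithm. Together with $Z_{t+1}\le Z_t$, this shows that
\[
\left(\frac{\mu_t(y-v)}{\mu_{t+1}(y)}\right)^\lambda\le e^\kappa(1+vb),
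\]
which also holds trivially when $\mu_t(y-v)=0$. Finally, $b$ is an odd function of $y$ and $\mu_{t+1}$ is even. So $b$ has mean zero, and (\ref{eq:ladder}) follows.

(b) The ratio in (\ref{eq:ladder}) is at most $(r+t+1)/(r+t)\le e^{1/r}=e^{\kappa/\lambda}$.

(c) We have $W(s)=\kappa+1+s\sinh s-\cosh s$, so $\cosh s/W(s)\sim1/|s|$ at infinity and $y(\cdot)$ maps $\R$ onto $\R$. Under $\nu$, the variable $s$ has density proportional to $\cosh s/W(s)^2$. Observe that
\[
\frac{d}{ds}\,\frac{\sinh s}{W(s)}=\frac{\cosh s}{W(s)^2}\,(1+\kappa-\cosh s).
\]
Since $\sinh s/W(s)$ vanishes at infinity, integrating gives $\E[\cosh s]=1+\kappa$. The function $f=-\log\nu$ satisfies $f'(y(s))=s/\lambda$, so it is convex. Hence $(\nu(y-v)/\nu(y))^\lambda\le e^{vs}$ at $y=y(s)$. By symmetry, $\E[e^{vs}]=\E[\cosh(vs)]\le1+\kappa\le e^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
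Split $\epsilon=\epsilon_1+\epsilon_2$ into positive parts, and let $\tau=L/\epsilon_2\ge1$. Since $\epsilon_2\le1\le L$,
\[
\delta_2=\frac{e^{\epsilon_2}-1}{e^L-1}\le\frac{(e-1)\epsilon_2}{(1-1/e)e^L}=\epsilon_2e^{1-L}.
\]
If $L/k<c_*$, use ladder (a), with $\kappa$ attaining the infimum in $\Psi(L/k)$ and $\lambda=(k\kappa+L)/\epsilon_1\ge1$. Then $r=A/\epsilon_1$ and
\[
\delta_1=\frac{\epsilon_1}{k\kappa+L}\,e^{\epsilon_1-L}\le\epsilon_1e^{1-L}.
\]
If $L/k\ge c_*$, then $A=k$. Use ladder (b) with $\lambda=e^L/\epsilon_1$ and $\kappa=\lambda\epsilon_1/k$. Again $r=A/\epsilon_1$, and $\delta_1=e^{\epsilon_1}/\lambda\le\epsilon_1e^{1-L}$.

In both cases $\delta_1+\delta_2\le\epsilon e^{1-L}=\delta$, so the mechanism is $(\epsilon,\delta)$ private by Theorem~\ref{thm:abstract}. Its error is at most $A/\epsilon_1+T$. We have $T\le L/\epsilon_2$ always, and $\Pr[T>t]\le e^{-\epsilon_2t}$ for all $t\ge0$. Hence $T\le B/\epsilon_2$ with probability at least $1-\beta$, and $\E[T]\le1/\epsilon_2$. Finally, for $z\in\{L,B,1\}$, the split with $\epsilon_1/\epsilon_2=\sqrt{A/z}$ gives $A/\epsilon_1+z/\epsilon_2=(\sqrt A+\sqrt z)^2/\epsilon$.
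\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Use ladder (c) with $\kappa=L/k\le1$ and $\lambda=2L/\epsilon$. By Theorem~\ref{thm:abstract}, i.i.d.\ noise from $\nu$ is $(\epsilon,\delta_1)$ private with $\delta_1=\epsilon e^{\epsilon-L}/(2L)\le\delta/2$. We now condition each noise value on $|s|\le s_0$, where $s_0=\log(64k/\delta)>4$.

Comparing power series gives $W(u)\ge\kappa+\frac u2\sinh u\ge\kappa+u^2/2$. In particular, $W(s_0)\ge e^{s_0}/2$. Also, $W\le2$ on $[0,1]$ and $\cosh u\le W'(u)$ for $u\ge1$. Therefore
\[
\Pr[|s|>s_0]\le\frac{\int_{s_0}^\infty W'/W^2}{\int_0^11/W^2}\le\frac4{W(s_0)}\le8e^{-s_0}=\frac{\delta}{8k}.
\]
So conditioning moves the law of the answers by at most $\delta/8$ in total variation. The new mechanism is $(\epsilon,\delta)$ private, because $\delta/2+(1+e)\delta/8\le\delta$.

Its noise is symmetric, log-concave and bounded by $y(s_0)$. We use $\cosh u\le1+u^2$ on $[0,1]$, and $\cosh u/W(u)\le2\coth(u)/u\le3/u$ for $u\ge1$, to get
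\[
y(s_0)\le\lambda\left(\int_0^1\frac{1+u^2}{\kappa+u^2/2}\,du+3\log s_0\right)
\le\lambda\left(\frac{\pi}{\sqrt{2\kappa}}+2+3\log s_0\right).
\]
Since $\log s_0\ge4/3$, this is at most $(\pi\sqrt{2kL}+9L\log s_0)/\epsilon$.
\end{proof}

\section{Lower bound: Proof of Theorem~\ref{thm:lower}}\label{sec:lb}

Call a random vector $\eta\in\R^k$ \emph{$(\epsilon,\delta)$-stable} if $\Pr[\eta\in S]\le e^\epsilon\Pr[\eta+v\in S]+\delta$ for all Borel sets $S$ and all $v\in\{\pm1\}^k$. Iterating this inequality, for every integer $m\ge1$,
\begin{equation}\label{eq:group}
\Pr[\eta\in S]\le e^{m\epsilon}\Pr[\eta+mv\in S]+\delta\,\frac{e^{m\epsilon}-1}{e^\epsilon-1}.
\end{equation}
The proof uses three lemmas. The first is an averaging argument of Hunt--Stein type, which reduces arbitrary mechanisms to stable noise. (Proof in Section~\ref{sec:reduce}.)

\begin{lemma}\label{lem:reduce}
Let $\epsilon,\delta>0$, $N\in\mathbb N$, $\calX=\{0,1\}^k$ and $n=2^kN$. Let $q(\vx)\in\R^k$ be the sum of the entries of $\vx$. There is a distribution of datasets under which the error vector $M(\vx)-q(\vx)$ of any $(\epsilon,\delta)$ private mechanism $M$ is $(\epsilon,\delta+1/N)$-stable.
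\end{lemma}

The second is the main step. It says that stable noise rarely falls in a cube smaller than ours. (Proof in Section~\ref{sec:cube}.)

\begin{lemma}\label{lem:cube}
For every $\gamma\in(0,1/10)$ there is $C$ such that, if $\min\{k,L\}\ge C$, every $(\epsilon,2\delta)$-stable $\eta$ satisfies $\Pr[\|\eta\|_\infty\le(1-9\gamma)A/\epsilon]\le\gamma$.
\end{lemma}

The third covers fixed privacy parameters. (Proof in Section~\ref{sec:fixed}.)

\begin{lemma}\label{lem:gauss}
Fix $\epsilon>0$, $\delta\in(0,1)$ and $0<\rho<\pi\sigma(\epsilon,\delta)$. For all large $k$, no $(\epsilon,\delta)$-stable $\eta$ satisfies $\|\eta\|_\infty\le\rho\sqrt k$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $N\ge10/\delta$ in Lemma~\ref{lem:reduce}. The error vector $\eta$ is then $(\epsilon,1.1\delta)$-stable, and it inherits the accuracy guarantees of the mechanism.

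\emph{Part 1.} Let $\gamma<1/10$ and $r=(1-9\gamma)A/\epsilon$. By Lemma~\ref{lem:cube}, $\|\eta\|_\infty>r$ with probability at least $1-\gamma$. Hence $\E\|\eta\|_\infty\ge(1-10\gamma)A/\epsilon$.

Now suppose that $\Pr[\|\eta\|_\infty>\alpha]\le\beta\le1/2$. Then $\alpha>r$. Some signed coordinate $Z=\pm\eta_i$ satisfies $\Pr[Z>r]\ge1/(4k)$. Applying (\ref{eq:group}) with $m=\lceil\alpha-r\rceil$,
\[
\frac1{4k}\le e^{m\epsilon}\Bigl(\Pr[Z>r+m]+\frac{2\delta}{\epsilon}\Bigr)\le e^{m\epsilon}(\beta+2e^{1-L})\le7e^{m\epsilon-B}.
\]
Thus $\epsilon(\alpha-r)\ge B-1-\log(28k)$. Since $A\ge\sqrt k$, we have $1+\log(28k)\le\gamma A$ for large $C$. So $\epsilon\alpha\ge(1-10\gamma)A+B$, and it remains to rename $\gamma$.

\emph{Part 2.} The upper bound is Theorem~\ref{thm:upper}. Suppose that $\|\eta\|_\infty\le\alpha$ almost surely. Apply (\ref{eq:group}) with $S=[-\alpha,\alpha]^k$ and $m=\lfloor2\alpha\rfloor+1$ to get
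\[
1\le1.1\delta\,\frac{e^{m\epsilon}-1}{e^\epsilon-1}.
\]
As $\delta\le1/2$, this forces $m\ge2$, and so $m\le4\alpha$. It also gives $m\epsilon\ge\log(1+\epsilon/(1.1\delta))=\Omega(L)$. Hence $\alpha=\Omega(L/\epsilon)$, which is the claim when $k$ is bounded.

Next take $m=\max\{1,\lfloor1/(4\epsilon)\rfloor\}\ge1/(8\epsilon)$. By (\ref{eq:group}) and $\delta\le\min\{\epsilon,1/2\}$, the vector $\eta/m$ is $(1,0.55)$-stable. Lemma~\ref{lem:gauss} gives $\alpha=\Omega(\sqrt k/\epsilon)$ for $k$ above an absolute constant. This is the claim when $L$ is bounded. When both $k$ and $L$ are large, Part 1 applies, and $A+L\ge\max\{\sqrt{kL},L\}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduce}}\label{sec:reduce}

Divide the dataset into $2^k$ blocks of $N$ entries, indexed by $v\in\{\pm1\}^k$. Given integers $z_v\in\{0,\dots,N\}$, let block $v$ of $\vx_z$ consist of $z_v$ copies of $(\mathbf 1+v)/2$ followed by $N-z_v$ copies of $(\mathbf 1-v)/2$. Write $\eta_z=M(\vx_z)-q(\vx_z)$.

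If $z_v<N$, let $z'$ be obtained from $z$ by adding one to $z_v$. Then $\vx_z$ and $\vx_{z'}$ are neighbors and $q(\vx_{z'})=q(\vx_z)+v$. Privacy, applied to the set $S+q(\vx_z)$, gives
\[
\Pr[\eta_z\in S]\le e^\epsilon\Pr[\eta_{z'}+v\in S]+\delta .
\]
Now average over a uniformly random $z$. The map $z\mapsto z'$ is injective, and the omitted case $z_v=N$ has probability less than $1/N$. \qed

\subsection{Proof of Lemma~\ref{lem:cube}}\label{sec:cube}

We first construct the functions $b$ from the proof sketch. The right choice depends on the point of the cube, but a bounded number of choices serves all points.

\begin{lemma}\label{lem:tests}
For every $\gamma\in(0,1/10)$ there is $H\ge1$ with the following property. Let $c>0$, $\Psi=\Psi(c)$ and $I=[-(1-2\gamma)\Psi,(1-2\gamma)\Psi]$. There is a family $\calF$ of at most $H$ increasing functions $b\colon I\to(-1,1)$, with $(H/\Psi)$-Lipschitz derivatives, such that for every $k$ and every $y\in I^k$, some $b\in\calF$ satisfies
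\begin{equation}\label{eq:good}
\frac1k\sum_{i=1}^kD(b(y_i))\le(1+\gamma)c,\qquad\frac1k\sum_{i=1}^kb'(y_i)\ge1-\gamma .
\end{equation}
\end{lemma}
\begin{proof}
For $\theta\in[0,1)$, let
\[
w_\theta(s)=1-\theta+\theta D(s)/c,\qquad Y_\theta(u)=\int_0^u\frac{ds}{w_\theta(s)}.
\]
We have $Y_0(1)=1\ge\Psi$. For $\theta>0$, writing $\theta=c/(\kappa+c)$ gives $w_\theta=(\kappa+D)/(\kappa+c)$, so again $Y_\theta(1)\ge\Psi$. Hence $b_\theta=Y_\theta^{-1}$ is an odd increasing map from $(-\Psi,\Psi)$ into $(-1,1)$. With $\psi_\theta=D(b_\theta)/c$, it satisfies
\begin{equation}\label{eq:ode}
b_\theta'=1-\theta+\theta\psi_\theta .
\end{equation}
This derivative is nondecreasing on $[0,\Psi)$. So $|b_\theta|$ is convex, and so is $\psi_\theta$.

\emph{A uniform bound.} Let $0\le y\le(1-\gamma)\Psi$ and $u=b_\theta(y)$. We claim that $u\le4\Psi/\gamma$, and may assume $u>2\Psi$. Then
\[
\Psi>y\ge Y_\theta(2\Psi)\ge2\Psi/w_\theta(2\Psi),
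\]
so $w_\theta(2\Psi)>2$ and $\theta D(2\Psi)/c>1$. As $D(s)/s^2$ is increasing, $w_\theta(s)\ge s^2/(4\Psi^2)$ for $s\in[2\Psi,1]$. Therefore $\gamma\Psi\le Y_\theta(1)-Y_\theta(u)\le4\Psi^2/u$, which proves the claim.

Since $\Psi^2\le2\pi^2c$, it follows that $0\le\psi_\theta\le32\pi^2/\gamma^2$ for $|y|\le(1-\gamma)\Psi$. By convexity, $\psi_\theta$ is Lipschitz on $I$ with constant $32\pi^2/(\gamma^3\Psi)$. By (\ref{eq:ode}), so is $b'_\theta$.

\emph{A finite net.} By the Arzel\`a--Ascoli theorem, the functions $s\mapsto\psi_\theta(\Psi s)$ on $|s|\le1-2\gamma$ lie in a compact set that depends only on $\gamma$. So there is a set $\Theta\subset[0,1)$ containing $0$, of size bounded in terms of $\gamma$, such that every $\psi_\theta$ is uniformly within $\gamma$ on $I$ of some $\psi_{\theta'}$ with $\theta'\in\Theta$. Let $\calF=\{b_\theta:\theta\in\Theta\}$, and let $H$ exceed both this size bound and $32\pi^2/\gamma^3$.

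\emph{Choosing $\theta$.} Fix $y\in I^k$ and put $\bar\psi(\theta)=\frac1k\sum_i\psi_\theta(y_i)$. If $\bar\psi(0)\le1$, then $b_0$ satisfies (\ref{eq:good}), because $b_0'=1$. Suppose that $\bar\psi(0)>1$. The function $\bar\psi$ is continuous. It tends to $0$ as $\theta\to1$, because $Y_\theta(u)\to\infty$ for every $u>0$ by Fatou's lemma. So $\bar\psi(\theta)=1$ for some $\theta$, and $|\bar\psi(\theta')-1|\le\gamma$ for some $\theta'\in\Theta$. By (\ref{eq:ode}), $b_{\theta'}$ satisfies (\ref{eq:good}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
Apply Lemma~\ref{lem:tests} with $c=(1-3\gamma)L/k$. By Lemma~\ref{lem:Psi}, $\Psi=\Psi(c)$ satisfies $k\Psi\ge(1-3\gamma)A$. Choose $K=K(\gamma)>0$ with $2He^{-\gamma K}\le\gamma/2$, and set
\[
m=\lceil K/\epsilon\rceil,\qquad\xi=\frac{\epsilon\,\eta}{(1-3\gamma)k},\qquad h=\frac{m\epsilon}{(1-3\gamma)k}.
\]
Note that $K\le m\epsilon\le K+1$. Since $A\ge\min\{k,L\}\ge C$, we can take $C$ so large that $2h\le\gamma\Psi/H$. Integrating (\ref{eq:group}) over level sets shows that, for every measurable $g\colon\R^k\to[0,G]$ and every $v\in\{\pm1\}^k$,
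\begin{equation}\label{eq:test}
\E[g(\xi)]\le e^{m\epsilon}\,\E[g(\xi-hv)]+2Ge^{K+2-L}.
\end{equation}

Fix $b\in\calF$. Let $S_b$ be the set of $y$ that satisfy $\|y\|_\infty\le(1-3\gamma)\Psi$ and (\ref{eq:good}). With $G=e^{(1-\gamma)L}$, define
\[
g_v(y)=\min\Bigl\{G,\ \prod_{i=1}^k\bigl(1+v_ib(y_i)\bigr)\Bigr\}\quad\text{for }y\in S_b,
\]
and $g_v(y)=0$ otherwise. We average (\ref{eq:test}), applied to $g_v$, over $v$.

\emph{The left side.} Let $y\in S_b$ and $b_i=b(y_i)$. Let $V_1,\dots,V_k$ be independent signs with means $b_i$, and let $\Lambda=\sum_i\log(1+V_ib_i)$. Then $2^{-k}\sum_vg_v(y)\ge\Pr[\Lambda\le\log G]$. By (\ref{eq:good}),
\[
\E[\Lambda]=\sum_iD(b_i)\le(1-2\gamma)L,\qquad
\operatorname{Var}(\Lambda)=\sum_i(1-b_i^2)\artanh^2b_i\le\sum_ib_i^2\le2L .
\]
Here the first inequality for the variance is $|s|\le|\sinh s|$ at $s=\artanh b_i$. For large $C$, Chebyshev's inequality gives
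\[
2^{-k}\sum_vg_v(y)\ge1-\frac{2}{\gamma^2L}\ge\frac12 .
\]

\emph{The right side.} Let $z\in\R^k$. The sum $\sum_vg_v(z-hv)$ vanishes unless $\|z-y\|_\infty\le h$ for some $y\in S_b$. In that case each interval $[z_i-h,z_i+h]$ lies within distance $2h$ of $y_i$. So it is contained in $I$, and $b'\ge b'(y_i)-\gamma$ on it. Dropping the minimum and the restriction to $S_b$, the sum factorizes:
\begin{align*}
2^{-k}\sum_vg_v(z-hv)&\le\prod_{i=1}^k\Bigl(1-\frac{b(z_i+h)-b(z_i-h)}2\Bigr)\\
&\le\exp\Bigl(-h\sum_{i=1}^k\bigl(b'(y_i)-\gamma\bigr)\Bigr)
\le e^{-(1-2\gamma)kh}\le e^{-(1+\gamma)m\epsilon}.
\end{align*}

Substituting both estimates in (\ref{eq:test}) yields $\frac12\Pr[\xi\in S_b]\le e^{-\gamma K}+2e^{K+2-\gamma L}$. There are at most $H$ sets $S_b$, and they cover the cube of radius $(1-3\gamma)\Psi$. So for large $C$,
\[
\Pr\bigl[\|\xi\|_\infty\le(1-3\gamma)\Psi\bigr]\le\gamma/2+4He^{K+2-\gamma L}\le\gamma .
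\]
In terms of $\eta$, this cube has radius $(1-3\gamma)^2k\Psi/\epsilon\ge(1-9\gamma)A/\epsilon$.
\end{proof}

\section{Fixed privacy parameters: Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

Let $\Phi$ and $\varphi$ be the distribution function and density of a standard Gaussian $Z$. Define
\[
\delta_\epsilon(u)=\sup_{z\in\R}\bigl(\Phi(z+u)-e^\epsilon\Phi(z)\bigr).
\]
This function is continuous and strictly increasing from $0$ to $1$ on $(0,\infty)$, and $\sigma=\sigma(\epsilon,\delta)$ is the solution of $\delta_\epsilon(1/\sigma)=\delta$ \cite{BW18}. We begin with the lower bound.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Choose $\rho'>\rho$ and $\gamma\in(0,1)$ such that $u:=\pi\sqrt{1-\gamma}/\rho'>1/\sigma$. Then choose $z$ with $\Phi(z+u)-e^\epsilon\Phi(z)>\delta$. Let $\omega=\pi/(2\rho'\sqrt k)$. Let $V$ be uniform on $\{\pm1\}^k$, with $V$, $Z$ and $\eta$ independent. For $\|y\|_\infty\le\rho\sqrt k+1$, put
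\[
t_i=\tan(\omega y_i),\qquad Q(y)=\Bigl(\gamma k+\sum_it_i^2\Bigr)^{1/2},\qquad
F(y)=\frac{\sum_iV_it_i+\sqrt{\gamma k}\,Z}{Q(y)},
\]
and let $F=0$ elsewhere. Since $\rho'>\rho$, the tangent and its first two derivatives are bounded on the relevant range when $k$ is large. All the estimates below are uniform over $\|y\|_\infty\le\rho\sqrt k$.

For fixed $y$, the variable $F(y)$ has mean $0$ and variance $1$, and the coefficients of the $V_i$ are $O(k^{-1/2})$. By the Berry--Esseen theorem, its distribution function converges uniformly to $\Phi$.

Now replace $y$ by $y+V$. By Taylor's theorem, the numerator increases by $\omega(k+\sum_it_i^2)+O(1)$. The quantity $Q^2$ changes by $O(\sqrt k)$, so $Q$ changes by a factor $1+O(k^{-1/2})$. Moreover,
\[
\frac{\omega\,(k+\sum_it_i^2)}{Q(y)}=\omega\Bigl(Q(y)+\frac{(1-\gamma)k}{Q(y)}\Bigr)\ge2\omega\sqrt{(1-\gamma)k}=u .
\]
If $\|\eta\|_\infty\le\rho\sqrt k$ almost surely, it follows that
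\[
\Pr[F(\eta)>-z]=\Phi(z)+o(1),\qquad\Pr[F(\eta+V)>-z]\ge\Phi(z+u)-o(1).
\]
Conditionally on $(V,Z)$, stability in the direction $-V$ bounds the second probability by $e^\epsilon$ times the first, plus $\delta$. For large $k$ this contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If $\rho<\pi\sigma(\epsilon,\delta)$, then by continuity $\rho<\pi\sigma(\epsilon,\delta+1/N)$ for some fixed $N$. Lemmas~\ref{lem:reduce} and~\ref{lem:gauss} give $\alpha_0^*\ge\rho\sqrt k$ for large $k$.

Conversely, fix $\rho>\pi\sigma$, and let $r=\rho\sqrt k$ and $u=\pi/\rho<1/\sigma$. Add i.i.d.\ noise with the continuously differentiable density $\nu(y)=r^{-1}\cos^2(\pi y/2r)$, supported on $[-r,r]$. The scores
\[
s_i=-\frac{\nu'(\eta_i)}{\nu(\eta_i)}=\frac{u}{\sqrt k}\tan\frac{\pi\eta_i}{2r}
\]
are symmetric. The tangent here has variance $1$, and its law does not depend on $k$. So $\sum_is_i$ converges in law to $uZ$, with bounded second moments. Consequently,
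\[
\zeta_k:=\sup_{z\in\R}\Bigl|\E\Bigl(\sum_is_i-z\Bigr)_+-\E(uZ-z)_+\Bigr|\longrightarrow0 .
\]

Fix an analyst, neighbors $\vx,\vx'$ and a set $U$. For $t\in[0,1]$, let $p(t)$ be the probability that $a\in U$ when the answers are $a_i=tq_i(\vx)+(1-t)q_i(\vx')+\eta_i$. Differentiating the product density of $a$ in $t$ and applying Fubini's theorem shows that $p$ is absolutely continuous. For almost every $t$ and every $z\in\R$,
\[
p'(t)=\E\Bigl[\mathbf 1_{a\in U}\sum_iv_is_i\Bigr]\le zp(t)+\E\Bigl(\sum_iv_is_i-z\Bigr)_+,
\]
where $v_i=q_i(\vx)-q_i(\vx')\in[-1,1]$ is determined by $\eta_1,\dots,\eta_{i-1}$. Replace $v_k,\dots,v_1$ by $1$, in this order. No replacement decreases the last expectation, since conditionally on $\eta_1,\dots,\eta_{i-1}$ it is an even convex function of $v_i$. When $0<p(t)<1$, take $z=-u\Phi^{-1}(p(t))$ and use $\E(Z+y)_+=\varphi(y)+y\Phi(y)$. This gives
\[
p'(t)\le u\,\varphi\bigl(\Phi^{-1}(p(t))\bigr)+\zeta_k .
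\]

Choose $u'\in(u,1/\sigma)$ and $\gamma\in(0,1/2)$ with $\delta_\epsilon(u')+(1+e^\epsilon)\gamma\le\delta$. Let $\tilde p$ be $p$ clipped to $[\gamma,1-\gamma]$. For large $k$, the derivative of $\Phi^{-1}(\tilde p(t))$ is almost everywhere at most $u+\zeta_k/\varphi(\Phi^{-1}(\gamma))\le u'$. Hence
\[
p(1)\le\gamma+\Phi\bigl(\Phi^{-1}(\tilde p(0))+u'\bigr)\le\gamma+e^\epsilon(p(0)+\gamma)+\delta_\epsilon(u')\le e^\epsilon p(0)+\delta .
\]
So the mechanism is $(\epsilon,\delta)$ private, and $\alpha_0^*\le\rho\sqrt k$ for large $k$.
\end{proof}

\section{Adaptive data analysis: Proof of Corollary~\ref{cor:ada}}\label{sec:ada}

We rely on the following result of Jung et al.

\begin{theorem}[\cite{JLN20}]\label{thm:transfer}
Suppose that an $(\epsilon,\delta)$ differentially private mechanism answers adaptive statistical queries and that, with probability at least $1-\beta'$, all its answers are within $\alpha'$ of the sample means. Then for all $c,d>0$, on an i.i.d.\ sample from $P$,
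\[
\Pr\Bigl[\max_i|a_i-q_i(P)|>\alpha'+e^\epsilon-1+c+2d\Bigr]\le\beta'/c+\delta/d .
\]
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:ada}]
Apply Theorem~\ref{thm:upper} to the sample means, with $\Delta=1/n$, $\epsilon=\alpha/8$ and $\delta=\alpha\beta/4\le\epsilon$. Then $L=\log(e/(2\beta))$, which does not depend on $\alpha$. Take
\[
n=\left\lceil\frac{64(\sqrt A+\sqrt L)^2}{\alpha^2}\right\rceil=O\left(\frac{\sqrt{kL}+L}{\alpha^2}\right).
\]
The hypothesis of Theorem~\ref{thm:transfer} then holds with $\alpha'=\alpha/8$ and $\beta'=0$. Choose $c=\alpha/8$ and $d=\alpha/4$. Since $e^\epsilon-1\le\alpha/4$, the error is at most $\alpha$, except with probability $\delta/d=\beta$.
\end{proof}

\end{document}
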